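\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\HH{\mathbf{H}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gr}{graph}

\title{Hofer flats near nondisplaceable subsets of cotangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Usher proved that, for certain closed manifolds $N$, every neighborhood of the zero section of $T^*N$ supports an infinite-dimensional normed vector space that is bi-Lipschitz embedded in the Hamiltonian group with Hofer's metric. Feng and Zhang removed the restriction on $N$. We show that the zero section can be replaced by any compact set whose products with tori are all nondisplaceable, and that the embedding can be taken isometric. For every other compact set, after taking the product with a torus, some neighborhood supports only a bounded subgroup. The main step is to prove that a compact subset of $T^*N$ is stably displaceable as soon as its boundary is. We also show that the asymptotic Hofer norm of any Hamiltonian diffeomorphism of $T^*N$ is the rate at which its iterates move a single cotangent fiber.
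\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a closed connected manifold of positive dimension, and let $Ham(T^*N)$ be the group of time-one maps $\phi_H^1$ of compactly supported Hamiltonians $H\co[0,1]\times T^*N\to\R$. Writing $\osc=\max-\min$, the Hofer norm and metric are
\[ \|\phi\|=\inf\left\{\left.\int_0^1\osc H_t\,dt\,\right|\phi_H^1=\phi\right\},\qquad d(\phi,\psi)=\|\phi\psi^{-1}\|. \]
They induce the distance $\delta(L,L')=\inf\{\|\phi\|\mid\phi(L)=L'\}$ on the orbit of a cotangent fiber. For an open set $U$, let $Ham_U$ be the subgroup generated by Hamiltonians compactly supported in $U$. It always carries the metric of the ambient group.

Under a hypothesis on the Morse indices of the geodesics of $N$, Usher \cite[Theorem 1.1]{U} constructed, for each neighborhood $U$ of the zero section $0_N$, a homomorphism $\Phi\co\R^\infty\to Ham_{U\setminus 0_N}$ with
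\begin{equation}\label{usher} \|\vec a-\vec b\|_\infty\leq d(\Phi(\vec a),\Phi(\vec b))\leq\osc(\vec a-\vec b). \end{equation}
He obtained the same bounds, up to an additive constant, on the orbit of a fiber. By work of Feng and Zhang \cite{FZ25}, no hypothesis on $N$ is needed. Both constructions use functions of $|p|$ near the zero section. Our purpose is to find out which other sets, and which other functions, give rise to such subgroups.

We write $\T^k$ both for $\R^k/\Z^k$ and for the zero section of $T^*\T^k$. Call a compact set $K\subset T^*N$ \emph{stably displaceable} if, for some $k\geq0$, an element of $Ham(T^*(N\times\T^k))$ moves $K\times\T^k$ off itself, and \emph{stably nondisplaceable} otherwise. (These terms often refer to $k=1$ alone. Here it matters that every $k$ is allowed.)

\begin{theorem}\label{main}
Let $K\subset T^*N$ be any stably nondisplaceable compact set and let $U$ be an open neighborhood of $K$. There is a homomorphism $\Phi\co C_c^\infty((0,1))\to Ham_{U\setminus K}$ such that, for all $f,g$ and all $x\in N$,
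\[ d(\Phi(f),\Phi(g))=\delta\big(\Phi(f)(T_x^*N),\Phi(g)(T_x^*N)\big)=\osc(f-g). \]
One may take $\Phi(f)=\phi^1_{f\circ\rho}$, where $\rho\co T^*N\to[0,1]$ is an arbitrary smooth function that is compactly supported in $U$ and equal to $1$ on $K$.
\end{theorem}

On the span of a sequence of disjointly supported bump functions of height one, this gives (\ref{usher}) with equality on the right. Nothing is assumed about the regularity of $K$ or about the dynamics on the level sets of $\rho$. The theorem applies, for instance, to:
\begin{itemize}
\item The zero section, and every closed exact Lagrangian submanifold \cite{Gr}.
\item Every closed monotone Lagrangian submanifold with nonzero Floer homology, by the K\"unneth formula. An example is the torus in $T^*S^2$ of \cite{AF}.
\item Hausdorff limits of stably nondisplaceable sets, since a stably displaceable set has a stably displaceable neighborhood.
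\end{itemize}

The hypothesis of Theorem \ref{main} is inherited by $K\times\T^k$, and so the conclusion survives products with tori. For this form of the conclusion the hypothesis is necessary. Indeed, when it fails, even unboundedness is lost.

\begin{theorem}\label{converse}
For a compact set $K\subset T^*N$ the following are equivalent.
\begin{itemize}
\item[(i)] $K$ is stably nondisplaceable.
\item[(ii)] For all $k\geq0$ and all open $U\supset K$, the group $Ham_{U\times T^*\T^k}$ contains a subgroup isometrically isomorphic to $(C_c^\infty((0,1)),\osc)$.
\item[(iii)] For all $k\geq 0$ and all open $U\supset K$, the group $Ham_{U\times T^*\T^k}$ is unbounded in $Ham(T^*(N\times\T^k))$.
\end{itemize}
\end{theorem}

I do not know whether the case $k=0$ of (iii) already implies (i), except when $N=S^1$ (Remark \ref{circle}).

Two results underlie Theorem \ref{main}. The first turns one rigid set into a continuum of disjoint ones.

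\begin{theorem}\label{bdry}
A compact set $X\subset T^*N$ is stably displaceable if and only if its topological boundary $\partial X$ is.
\end{theorem}

The second transfers estimates from the group to the orbit of a fiber. Let $\|\phi\|_{as}=\lim_{j\to\infty}\|\phi^j\|/j$ be the asymptotic Hofer norm.

\begin{theorem}\label{fiber}
For every $\phi\in Ham(T^*N)$ and every cotangent fiber $F$,
\[ \|\phi\|_{as}\leq\delta(F,\phi(F))\leq\|\phi\|,\qquad\text{and hence}\qquad \|\phi\|_{as}=\lim_{j\to\infty}\frac{\delta(F,\phi^j(F))}{j}. \]
\end{theorem}

In particular, \emph{every} normed vector space that is isometrically embedded as a subgroup of $Ham(T^*N)$ maps isometrically to the orbit of every fiber.

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorems \ref{bdry} and \ref{fiber}]
The functions $f\circ\rho$ Poisson commute, so $\Phi$ is a homomorphism, and clearly $\|\Phi(f)\|\leq\osc f$. For $0<c<1$ the compact set $\{\rho\geq c\}$ contains $K$ and has its boundary in $\rho^{-1}(c)$. By Theorem \ref{bdry}, $\rho^{-1}(c)$ is stably nondisplaceable. Polterovich's estimate (Proposition \ref{lower} below) then shows that any $G$ generating $\Phi(f)$ satisfies
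\[ \int_0^1\min G_t\,dt\leq f(c)\leq\int_0^1\max G_t\,dt\qquad(0<c<1). \]
Thus $\|\Phi(f)\|=\osc f$. Applying this to the multiples of $f$ gives $\|\Phi(f)\|_{as}=\osc f$, so $\delta(F,\Phi(f)(F))=\osc f$ by Theorem \ref{fiber}. The invariance of $d$ and $\delta$ finishes the proof.
\end{proof}

The same methods compute the stabilized growth rate of every autonomous flow, and of every commuting family of such flows. Let $(\vartheta,\tau)$ be the standard coordinates on $T^*\T^k$, and fix compactly supported smooth functions $\beta_k\co\R^k\to[0,1]$ with $\beta_k(0)=1$.

\begin{theorem}\label{growth}
Let $\mu\co T^*N\to\R^r$ have compactly supported, Poisson commuting components. Let $\Sigma\subset\R^r$ consist of $0$ and of those $c\neq0$ for which $\mu^{-1}(c)$ is stably nondisplaceable. Then $\Sigma$ is compact and connected. If $f\in C^\infty(\R^r)$ vanishes at $0$, the time-one maps $\phi_k\in Ham(T^*(N\times\T^k))$ of $\beta_k(\tau)\cdot(f\circ\mu)$ satisfy
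\[ \|\phi_k\|_{as}\geq\osc(f|_\Sigma)\ \text{ for all }k\geq0,\qquad\lim_{k\to\infty}\|\phi_k\|_{as}=\osc(f|_\Sigma). \]
\end{theorem}

\subsection{Related work}
Before \cite{U}, Py \cite{Py} had found finite-dimensional quasi-flats near incompressible Lagrangians of nonpositive curvature. Monzner, Vichery and Zapolsky \cite{MVZ} had embedded $(C_c^\infty((0,1)),\osc)$ isometrically in $Ham(T^*N)$ when $N$ carries a nonsingular closed one-form.

The closest work to ours is \cite{FZ25}, which builds on \cite{Ma,Go,FZ24}. There Feng and Zhang embed $C_c^\infty((0,1))$ quasi-isometrically, even for the spectral metric, in the Hamiltonian groups of Liouville domains with nonzero symplectic cohomology, including all disk cotangent bundles. They do the same for the orbits of admissible Lagrangians with nonzero wrapped Floer cohomology, such as conormal bundles. Their method is to prove that the radial contact hypersurfaces are heavy. Heaviness also gives the sharp constant, so the case of Theorem \ref{main} in which $K=0_N$ and $\rho$ is radial should be credited to them. Jo and Kang \cite{JK} use heavy circle bundles in a similar way in closed manifolds. What is new here is the passage to arbitrary $K$ and $\rho$, the converse, and Theorems \ref{bdry}--\ref{growth}.

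For Liouville domains, an algebraic relative of Theorem \ref{bdry} is Ritter's theorem that Rabinowitz Floer homology and symplectic cohomology vanish together \cite[Theorem 13.3]{Ri}. Theorem \ref{bdry} does not extend to all symplectic manifolds: an annulus around the equator of $S^2$ is stably nondisplaceable, whereas its boundary is stably displaceable by \cite[Theorem 2.1]{EP}. Theorem \ref{growth} is a stabilized, higher-dimensional counterpart of the formula of Polterovich and Siburg \cite{PS} for open surfaces of infinite area.

Several of our tools are borrowed. Proposition \ref{lower}, including the rescaling of loops in its proof, is the method of \cite[Chapter 7]{Po}. Lemma \ref{sikorav} is Sikorav's trick (see \cite[Section 5.6]{HZ} and \cite{BIP}), and the commutators in Lemma \ref{escape} come from the related curve-shortening argument \cite{LM}. Approximating the stabilizer of a Lagrangian by maps supported in its complement goes back at least to Khanevsky \cite{Kh}. Lemma \ref{split} is an elementary substitute for Tamarkin's separation theorem \cite{Ta}.

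\subsection{Summary of the proof}
Most of the work goes into Theorem \ref{bdry}. If a connected noncompact Lagrangian avoids $\partial X$, then it avoids $X$. After stabilization this argument fails, because $\partial X\times\T^k$ does not separate. It remains true that, for a Lagrangian avoiding $\partial X\times\T^k$, the slice $\{\tau=0\}$ falls into an \emph{inner} part lying over $X$ and an \emph{outer} part. We have to get rid of the inner part.

The flow of a smoothed indicator function of $X$ fixes this slice and shifts the action of the inner part by any amount we like. Once the two parts are far apart in action, they can be moved independently, and we exploit this twice. First we start from a steep exact graph and use a generating function. We show that the inner critical points carry no homology, cancel them over one point of $N$ by the $s$-cobordism theorem, and push the remaining ones to large momenta. This stably displaces $X$ from the zero section. Then we start from a fiber, contract its inner part toward the zero section by a contact isotopy, and apply the first step to it. This stably displaces $X$ from a fiber, which turns out to be enough.

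\subsection{Outline of the paper}
Section \ref{gens} collects facts about suspensions of loops and stable displacement. Section \ref{gf} proves Theorem \ref{bdry}. Section \ref{upper} establishes upper bounds for the Hofer norm and deduces Theorems \ref{fiber}, \ref{converse} and \ref{growth}.

\section{Generalities on suspensions and stable displacement}\label{gens}

In this section $B$ is any closed connected manifold of positive dimension. Hamilton's equations on $T^*B$ are $\dot q=\partial_pH$, $\dot p=-\partial_qH$. Thus fiberwise translation by $dh$ is the time-one map of $-h$. If $g_t,g_t'$ are generated by $G_t,G_t'$, then $g_tg_t'$ is generated by $G_t+G_t'\circ g_t^{-1}$, and $g_t^{-1}$ by $-G_t\circ g_t$. We write $g^{[\lambda]}=m_\lambda gm_\lambda^{-1}$, where $m_\lambda(q,p)=(q,\lambda p)$. The path $g_t^{[\lambda]}$ is generated by $\lambda G_t\circ m_\lambda^{-1}$.

Let $Y,Y'\subset T^*B$ be closed, with $Y$ or $Y'$ compact. We say that $Y$ is \emph{stably displaceable from} $Y'$ if some element of some $Ham(T^*(B\times\T^k))$ moves $Y\times\T^k$ off $Y'\times\T^k$. This relation is symmetric. Any complete Hamiltonian isotopy may be used in the definition, since it can be cut off away from the trajectories of the compact set. The relation persists if $k$ is increased, or if the compact set is replaced by a small neighborhood.

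We will also use the fact that for each compact $B_0\subsetneq B$ there is a function on $B$ with no critical point in $B_0$. To obtain one, move the critical points of a Morse function into $B\setminus B_0$ by a diffeomorphism.

The \emph{suspension} of a based loop $\{g_t\}_{t\in\T^1}$ in $Ham(T^*B)$ with Hamiltonian $G_t$ is the map
\[ \hat g(w,t,\tau)=\big(g_t(w),\,t,\,\tau-G_t(g_t(w))\big) \]
of $T^*B\times T^*\T^1$. Suppose that $g^c_t$ is a smooth family of based loops starting at the constant loop, and that $J^c_t$ is the compactly supported Hamiltonian generating $c\mapsto g^c_t$. Then $c\mapsto\hat g^c$ is the Hamiltonian isotopy generated by $(w,t,\tau)\mapsto J^c_t(w)$; see \cite[Chapter 6]{Po}.

\begin{prop}\label{lower}
Let $K\subset T^*B$ be stably nondisplaceable, let $H\in C_c^\infty(T^*B)$, and suppose $\phi_G^1=\phi_H^1$. Then
\[ \int_0^1\max G_t\,dt\geq\min_KH\qquad\text{and}\qquad\int_0^1\min G_t\,dt\leq\max_KH. \]
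\end{prop}

\begin{proof}
Suppose that the first inequality fails. The loop $g_t=(\phi_H^t)^{-1}\phi_G^t$ is generated by $G_t\circ\phi_H^t-H$. Reparametrize it to be stationary near its endpoints. Its Hamiltonian is then bounded above on $K$ by a continuous function of $t\in\T^1$ with negative integral. For small $\lambda>0$ the same is true of the Hamiltonian $E_t$ of the loop $\ell_t=g_t(g_t^{[\lambda]})^{-1}$. This loop is contractible, as one sees by letting $\lambda$ increase to $1$.

Choose $b\in C^\infty(\T^1)$ with $E_t<b'(t)$ on $K$. The points of $\hat\ell(K\times\T^1)$ lying over $K$ have $\tau>-b'(t)$. So $\hat\ell$ followed by translation by $db$ displaces $K\times\T^1$, a contradiction. The second inequality is proved in the same way, with the signs reversed.
\end{proof}

The next lemma says that, after one stabilization, a displaceable set can be sent to infinity at a definite speed by a bounded Hamiltonian.

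\begin{lemma}\label{escape}
Let the compact set $A\subset T^*B$ be displaced from itself by $\phi_E^1$, and put $e=\max|E|$. There is a Hamiltonian isotopy $\{\Theta_c\}_{c\geq0}$ of $T^*B\times T^*\T^1$, whose (not compactly supported) Hamiltonian has absolute value at most $5$, such that
\[ |\tau\circ\Theta_c-\tau+c|\leq4e\quad\text{on }A\times T^*\T^1. \]
\end{lemma}

\begin{proof}
Put $D_t=\phi_E^t$. Choose $\chi\co T^*B\to[0,1]$ equal to $1$ near $A$, with compact support displaced by $D_1$, and let $\psi^c$ be its flow. The paths
\[ u^c_t=\psi^{ct}D_1\psi^{-ct}D_1^{-1},\qquad v^c_t=\psi^cD_t\psi^{-c}D_t^{-1}\qquad(0\leq t\leq1) \]
have the same endpoints. The first is generated by $c(\chi-\chi\circ D_1^{-1})$ and fixes $A$ pointwise. The Hamiltonian $V^c_t$ of the second satisfies $|V^c_t|\leq2e$. Hence the Hamiltonian $G^c_t$ of the loop $g^c_t=(v^c_t)^{-1}u^c_t$ obeys
\[ G^c_t(g^c_t(w))=c-V^c_t(w)\qquad(w\in A). \]
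The loop $g^0_t$ is constant. The parameter $c$ enters $g^c_t$ through four factors, so the Hamiltonian of $c\mapsto g^c_t$ has absolute value at most $4$.

Reparametrize these loops by a function $\eta\co[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$, with $0\leq\eta'\leq2$. Let $\Theta_c$ be the suspension of $g^c_{\eta(t)}$ followed by translation by $c\,d(\eta(t)-t)$. On $A\times T^*\T^1$ it changes $\tau$ by $-c+\eta'(t)V^c_{\eta(t)}(w)$. Since $|\eta(t)-t|\leq1$, both claims follow.
\end{proof}

\begin{prop}\label{equiv}
For a compact set $K\subset T^*N$ and a fiber $F=T_x^*N$, the following are equivalent:
\begin{itemize}
\item[(a)] $K$ is stably displaceable.
\item[(b)] $K$ is stably displaceable from the whole of $T^*N$.
\item[(c)] $K$ is stably displaceable from $F$.
\end{itemize}
\end{prop}

\begin{proof}
If $A=K\times\T^k$ is displaceable, then for $c>4e$ the map $\Theta_c$ moves $K\times\T^{k+1}$ into $\{\tau_{k+1}<0\}$. So (a) implies (b), and (b) trivially implies (c).

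Suppose that $K'=\Psi(K\times\T^k)$ misses $F\times\T^k$. Then the projection $N_0\subset N$ of the compact set $K'\cap\{\tau=0\}$ misses $x$. Choose $h\in C^\infty(N)$ with no critical point in $N_0$. Translation by $\lambda\,dh$ preserves $\tau$, and for large $\lambda$ it moves $K'$ off $K\times\T^k$. So (c) implies (a).
\end{proof}

Our constructions will produce displacements in products with $\R^{2m}$. These can be converted into displacements in products with tori.

\begin{lemma}\label{planes}
Let $Y,Y'\subset T^*B$ be closed, one of them compact, and let $\ell,\ell'\subset\R^{2m}$ be transverse affine Lagrangian subspaces. If a compactly supported Hamiltonian isotopy of $T^*B\times\R^{2m}$ moves $Y\times\ell$ off $Y'\times\ell'$, then $Y$ is stably displaceable from $Y'$.
\end{lemma}

\begin{proof}
Take affine symplectic coordinates $(u,v)$ with $\ell=\{u=0\}$ and $\ell'=\{v=0\}$. Choose $r$ so that the Hamiltonian is supported in $T^*B\times(-r,r)^{2m}$.

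Let $\gamma\subset T^*\T^1$ be a tall square wave with rounded corners and $\int_\gamma\tau\,d\vartheta=0$. It is Hamiltonian isotopic to the zero section. We arrange that it meets each of the boxes $\{|\vartheta-\frac j2|<\frac18,\ |\tau|<8r^2\}$, $j=0,1$, exactly in the segment $\vartheta=\frac j2$, and that it meets the zero section only inside these boxes.

The maps $(u,v)\mapsto(\frac j2+\frac u{8r},8rv)$, for $j\in\{0,1\}^m$, are symplectic embeddings of $(-r,r)^{2m}$ in $T^*\T^m$. Their images are disjoint and cover $\gamma^m\cap\T^m$, and they pull $\gamma^m$ and $\T^m$ back to $\ell$ and $\ell'$. Running the given isotopy in all $2^m$ images moves $Y\times\gamma^m$ off $Y'\times\T^m$.
\end{proof}

\section{Sets with stably displaceable boundary}\label{gf}

One implication of Theorem \ref{bdry} is trivial. For the other, fix a nonempty compact set $X\subset T^*N$ with stably displaceable boundary. By Proposition \ref{equiv} there are an open neighborhood $V$ of $\partial X$ and a map $\Psi=\phi_G^1\in Ham(T^*(N\times\T^k))$ with
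\begin{equation}\label{avoid} \Psi(T^*N\times\T^k)\cap(V\times\T^k)=\varnothing. \end{equation}
Choose $\chi\co T^*N\to[0,1]$ equal to $1$ near $X$ and compactly supported in the open set $X\cup V$. Near any point outside $V$ the function $\chi$ is constant. Its value is $1$ if the point lies in $X$, and $0$ otherwise.

\subsection{Generating functions}
A \emph{generating function} for a Lagrangian $L\subset T^*B$ is a smooth function $S\co B\times\R^m\to\R$ with the following properties. It equals a nondegenerate quadratic form $Q(\xi)$ outside a compact set, $0$ is a regular value of $\partial_\xi S$, and $(b,\xi)\mapsto(b,\partial_bS)$ maps $\{\partial_\xi S=0\}$ diffeomorphically to $L$. The values of $S$ on this set give a primitive of the canonical one-form on $L$.

Every Hamiltonian image of the zero section has a generating function \cite{Si}. It is unique up to addition of constants, fiber-preserving diffeomorphisms, and stabilization, that is, addition of nondegenerate quadratic forms in new variables \cite{Vi,Th}. After adding a constant or stabilizing, a slowly varying cutoff restores the condition at infinity without changing $\{\partial_\xi S=0\}$ or the function near it. We make such cutoffs without comment.

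Let $L_t=\phi_H^t(L_0)$, for $t$ in a compact interval, be Hamiltonian images of the zero section. They have a smooth family of generating functions $S_t$ with
\begin{equation}\label{HJ} \partial_tS_t=-H_t(b,\partial_bS_t)\quad\text{wherever }\partial_\xi S_t=0. \end{equation}
Indeed, extend the isotopy to a contractible loop based at the zero section by going out and back, and take a generating function for the image of the zero section under the suspension.

Now put $Z=\T^k\times\R^m$. For a pair of subsets of $Z$, or of $Z$ times an interval, let $\HH$ denote the integral homology of the \emph{preimage of the pair in the universal cover}. We consider compact families of functions $f\co Z\to\R$ equal to $Q$ outside a compact set. For $\Gamma$ large, which we always assume, $Z^-=\{f\leq-\Gamma\}$ is independent of $f$, and $\HH(Z,Z^-)\cong\Z$. Put
\[ \HH(f,a)=\HH(\{f\leq a\},Z^-),\qquad c(f)=\inf\{a\mid\HH(f,a)\to\HH(Z,Z^-)\text{ is onto}\}. \]
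By the usual deformation argument, $c(f)$ is a critical value of $f$. It depends continuously on $f$.

\begin{lemma}\label{lip}
Let $f_s$ be a smooth path of such functions. Suppose that, for every $s$, we have $u\leq\partial_sf_s\leq v$ at all critical points of $f_s$ on the level $c(f_s)$. Then $u(s'-s)\leq c(f_{s'})-c(f_s)\leq v(s'-s)$ whenever $s\leq s'$.
\end{lemma}

\begin{proof}
Fix $s$ and $v'>v$. For large $\lambda$ we have $\partial_sf-\lambda|\nabla f|^2<v'$ wherever the parameter is near $s$ and the value of $f$ is near $c(f_s)$. Transporting sublevel sets by the flow of $\partial_s-\lambda\nabla f$ gives $c(f_{s'})\leq c(f_s)+v'(s'-s)$ for $s'$ slightly larger than $s$. Together with continuity, this proves the upper bound. For the lower bound, reverse the path.
\end{proof}

\subsection{Inner and outer critical points}
Fix a Riemannian metric on $N$, put $R=\max_X|p|$, and choose $h\in C^\infty(N)$ with
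\begin{equation}\label{steep} \osc h>2\max|G|+R\diam N+2. \end{equation}
Let $L=\Psi(\gr(dh)\times\T^k)$. Choose $C\geq2$ larger than the oscillation of a primitive of the canonical one-form on $L$. For $-2C\leq t\leq4C^2$ let $L_t$ be the image of $L$ under the time-$t$ flow of $-\chi$. Take generating functions $S_t$ for the $L_t$ satisfying (\ref{HJ}), normalized so that $|S_0|<C$ on $\{\partial_\xi S_0=0\}$. For $y\in N$ put
\[ f_{t,y}=S_t(y,\cdot)\co Z\to\R,\qquad c(t,y)=c(f_{t,y}). \]
After a stabilization we may assume that $Q$, and the Hessian of each $f_{t,y}$ at each critical point, have at least three positive and three negative eigenvalues.

The critical points of $f_{t,y}$ correspond to the points of $L_t\cap\{\tau=0\}$ over $y$. The flow of $-\chi$ preserves $\tau$, and by (\ref{avoid}) it fixes $L\cap\{\tau=0\}$ pointwise. By (\ref{HJ}), the critical value attached to such a point $w$ has $t$-derivative $\chi(w)$. Therefore every critical point of $f=f_{t,y}$ is of one of two types:
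\begin{equation}\label{types}
\begin{array}{llll}
\text{\emph{outer}:}&\partial_tf=0,&|f|<C,&(y,\partial_yf)\notin X;\\
\text{\emph{inner}:}&\partial_tf=1,&|f-t|<C,&(y,\partial_yf)\in X.
\end{array}
\end{equation}

\begin{lemma}\label{split}
Fix $y$ and write $f_t=f_{t,y}$. Let $a$ be an affine function on a subinterval $I=[t_-,t_+]$ of $[-2C,4C^2]$, with slope in $(0,1)$. Put
\[ W=\{(t,\zeta)\in I\times Z\mid f_t(\zeta)\leq a(t)\},\qquad W^-=I\times Z^-. \]
\begin{itemize}
\item[(a)] If $a(t_-)\leq-C$ and $a(t_+)\leq t_+-C$, then the inclusions induce an isomorphism $\HH(f_{t_-},a(t_-))\oplus\HH(f_{t_+},a(t_+))\to\HH(W,W^-)$.
\item[(b)] If $a(t_-)\geq t_-+C$ and $a(t_+)\geq C$, then the projection induces an isomorphism $\HH(W,W^-)\to\HH(Z,Z^-)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $g(t,\zeta)=f_t(\zeta)-a(t)$. By (\ref{types}), $\partial_tg$ is negative at outer critical points and positive at inner ones. Let $u\co I\to[-1,1]$ be affine, with $u(t_\pm)=\pm1$ in case (a) and $u(t_\pm)=\mp1$ in case (b). Let $\omega$ be a cutoff function that equals $1$ near the compact set of critical points of the $f_t$ and is supported very close to that set. The vector field
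\[ Y=-\frac{\omega}{\partial_tg}\,\partial_t+(1-\omega)\left(u\,\partial_t-(1+u\,\partial_tg)\frac{\nabla f_t}{|\nabla f_t|^2}\right) \]
is bounded and satisfies $dg(Y)=-1$. On $W^-$ it decreases $f$, since there $df(Y)=-1+ua'$.

In case (a), all critical points in $\{g\leq0\}$ are inner at $t_-$ and outer at $t_+$. So $Y$ points strictly outward along $W_\partial=W\cap(\partial I\times Z)$. Its flow, stopped on reaching $W_\partial$, is therefore continuous on $W$. It preserves $W_\partial\cup W^-$ and carries all of $W$ into this set in bounded time. Hence $\HH(W,W^-)\cong\HH(W_\partial\cup W^-,W^-)$, which by excision is the stated direct sum.

In case (b), all critical points in $\{g\geq0\}$ are outer at $t_-$ and inner at $t_+$. So $Y$ points inward along $\{g\geq0\}\cap(\partial I\times Z)$. Flowing each point for time $\max(g,0)$ gives a deformation retraction of $I\times Z$ onto $W$.
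\end{proof}

\begin{prop}\label{acyclic}
There is a point $y\in N$ such that $\HH(Z,\{f_{2C,y}\leq C\})=0$.
\end{prop}

\begin{proof}
Both parts of Lemma \ref{split} apply to $a(t)=t/2$ on $[-2C,2C]$. Thus for each $y$ the inclusions induce an isomorphism
\[ \HH(f_{-2C,y},-C)\oplus\HH(f_{2C,y},C)\to\HH(Z,Z^-)\cong\Z. \]
One summand must vanish and the other must map isomorphically. If the second maps isomorphically for some $y$, we are done. Assume therefore that
\begin{equation}\label{bad} \HH(f_{2C,y},C)=0\quad\text{and}\quad c(-2C,y)\leq-C\qquad\text{for all }y. \end{equation}
Then the critical points of $f_{-2C,y}$ on the level $c(-2C,y)$ are all inner. By (\ref{types}) and Lemma \ref{lip}, the function $m(y)=c(-2C,y)+2C$ is $R$-Lipschitz and satisfies $|m|<C$. We claim that
\begin{equation}\label{sandwich} m(y)-2\leq c(0,y)\leq m(y). \end{equation}

The upper bound follows from Lemma \ref{lip}, since $\partial_tf\leq1$ at all critical points. For the lower bound, consider
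\[ a(t)=m(y)-2+\left(1-\frac1{2C}\right)t\qquad\text{on }[t_-,t_+]=[-2C,4C^2]. \]
We have $a(t_-)=c(-2C,y)-1<-C$. Since $C\geq2$ and $|m|<C$, we also have $C\leq a(t_+)\leq t_+-C$. So Lemma \ref{split}(a) applies.

For $(t,b)$ in the convex region $\{C\leq b\leq t-C\}$, the number $b$ is a regular value of $f_{t,y}$. Consequently $\HH(f_{t_+,y},a(t_+))\cong\HH(f_{2C,y},C)=0$. It follows that $\HH(W,W^-)$ and $\HH(f_{t_-,y},a(t_-))$ have the same image in $\HH(Z,Z^-)$. This image is a proper subgroup, because $a(t_-)<c(-2C,y)$. It contains the image of $\HH(f_{0,y},a(0))$, and so $c(0,y)\geq a(0)=m(y)-2$. This proves (\ref{sandwich}), and hence $\osc c(0,\cdot)\leq R\diam N+2$.

Finally, take generating functions satisfying (\ref{HJ}) for $\phi_G^s(\gr(dh)\times\T^k)$, $0\leq s\leq1$. At $s=0$ the only critical value over $y$ is $h(y)$, up to an overall constant. By Lemma \ref{lip} the value of $c$ over $y$ changes by at most $\max|G|$ between $s=0$ and $s=1$. By the uniqueness of generating functions, at $s=1$ it equals $c(0,y)$ up to an overall constant. So $\osc(c(0,\cdot)-h)\leq2\max|G|$, which contradicts (\ref{steep}).
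\end{proof}

\subsection{Displacement from the zero section}

\begin{prop}\label{zero}
$X$ is stably displaceable from $0_N$.
\end{prop}

\begin{proof}
Take $y$ as in Proposition \ref{acyclic} and abbreviate $S=S_{2C}$, $f=f_{2C,y}$. Over every point of $N$, the outer critical values of $S$ are below $C$ and the inner ones are above $C$.

We first cancel the inner critical points of $f$. Choose coordinates in which $Q=|\xi_+|^2-|\xi_-|^2$, with $\xi_\pm\in\R^{m_\pm}$ and $m_\pm\geq3$. For large $\Gamma$ and $r$ consider the compact set
\[ P=\{C\leq f\leq\Gamma\}\cap\{|\xi_+||\xi_-|\leq r\}. \]
The product $|\xi_+||\xi_-|$ is constant along the gradient lines of $Q$. So $P$ is a cobordism from $P\cap\{f=C\}$ to $P\cap\{f=\Gamma\}$, and the gradient flow trivializes both its side boundary and the rest of $\{C\leq f\leq\Gamma\}$. The upper end is $\T^k\times S^{m_+-1}\times D^{m_-}$, whose fundamental group maps isomorphically to $\pi_1(Z)=\Z^k$.

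By the assumption on the Hessians, a small Morse perturbation of $f$ has all its indices between $3$ and $\dim Z-3$. Hence $P$ and its lower end are also connected, with fundamental groups mapping isomorphically to $\pi_1(Z)$. By Proposition \ref{acyclic} and excision, the inclusion of the lower end in $P$ is a homology isomorphism on universal covers. So $P$ is an $h$-cobordism relative to its side boundary.

We have $\dim P\geq6$, and the Whitehead group of $\Z^k$ vanishes \cite{BHS}. By the $s$-cobordism theorem \cite{Mi}, the product structure on the side boundary extends over $P$. After an adjustment in collars, the projection to $[C,\Gamma]$ agrees with $f$ near $\partial P$. We obtain a function $f'\co Z\to\R$ that agrees with $f$ outside a compact set $E\subset\operatorname{int}P$, exceeds $C$ on $E$, and has no critical value $\geq C$.

Put $S'=S+\beta\cdot(f'-f)$, where $\beta\co N\to[0,1]$ has $\beta(y)=1$ and is supported so close to $y$ that $S$ and $S'$ both exceed $C$ on $\operatorname{supp}\beta\times E$. Consider the compact set of points $(x,\zeta)\in N\times Z$ at which $\partial_\zeta S'=0$. Those with $S'\leq C$ are outer critical points of $S$, so they have $S'<C$ and $(x,\partial_xS')\notin X$. The others therefore form a compact set, whose projection $N_0\subset N$ misses $y$. Moreover, for some $\ep>0$ none of these points has $|S'-C|\leq\ep$.

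Choose $h_1\geq0$ on $N$ with no critical point in $N_0$. Let $\kappa$ be a smooth nondecreasing function equal to $0$ on $(-\infty,C-\ep]$ and to $1$ on $[C+\ep,\infty)$. For $\lambda>0$ define
\[ S''=S'+\lambda\,b(\xi)\,\kappa(S')\,h_1(x). \]
Here $b\co\R^m\to[0,1]$ is compactly supported, $|db|\leq1$, and $b=1$ on a ball outside of which $S'=Q$ and $|dQ|>\lambda\max h_1$. Then
\[ \partial_\zeta S''=\big(1+\lambda b\,\kappa'(S')h_1\big)\partial_\zeta S'+\lambda\,\kappa(S')h_1\,db \]
has the same zeros as $\partial_\zeta S'$. At the zeros with $S'<C$ we have $\partial_xS''=\partial_xS'$. At the others $\partial_xS''=\partial_xS'+\lambda\,dh_1$, which has norm greater than $R$ once $\lambda$ is large.

Thus $\gr(dS'')$ misses $X\times\T^k\times\R^m$, where $\R^m$ denotes the zero section of $T^*\R^m$. Since $S''-Q$ has compact support, this graph is the image of $0_N\times\T^k\times\gr(dQ)$ under a compactly supported Hamiltonian isotopy. The subspaces $\gr(dQ)$ and $\R^m$ are transverse, so Lemma \ref{planes} completes the proof.
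\end{proof}

\subsection{Displacement from a fiber}
On $J^1B=T^*B\times\R$, with contact form $dz-p\,dq$, a function $H_s(q,p,z)$ generates a contact isotopy through the equations
\begin{equation}\label{contact} \dot q=\partial_pH,\qquad\dot p=-\partial_qH-p\,\partial_zH,\qquad\dot z=p\,\partial_pH-H. \end{equation}
If $H$ does not depend on $z$, this isotopy lifts the Hamiltonian isotopy of $H$. The function $H=z$ generates the contraction $(q,p,z)\mapsto(q,e^{-s}p,e^{-s}z)$.

\begin{proof}[Proof of Theorem \ref{bdry}]
By Proposition \ref{equiv} it suffices to displace $X$ stably from a fiber $F$. Let $C_1$ bound the change of $z$ under the contact lift of $\Psi$.

By Proposition \ref{zero}, for some $l$ a Hamiltonian diffeomorphism of $T^*(N\times\T^l)$ moves a neighborhood of the zero section off $X\times\T^l$. Follow a long contraction by the lift of this diffeomorphism, and cut off. This yields a compactly supported contact Hamiltonian $E_s$ on $J^1(N\times\T^l)$ whose time-one map moves $X\times\T^l\times[-C_1,C_1]$ off $X\times\T^l\times\R$. Choose $C_2$ so that $E_s$ is supported in $\{|z|\leq C_2\}$, and fix $t>C_1+C_2$.

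Let $B=N\times\T^l\times\T^k$, where $(\vartheta,\tau)$ still denote the coordinates on $T^*\T^k$. Put $Y=F\times\T^{l+k}$ and $Y'=X\times\T^{l+k}$. We apply three contact isotopies in succession to the Legendrian $\Lambda=Y\times\{0\}\subset J^1B$, keeping track of its slice $\{\tau=0\}$.
\begin{itemize}
\item[(1)] Apply the isotopy generated by $G$. By (\ref{avoid}), the slice now lies in $(T^*N\setminus V)\times\T^{l+k}\times[-C_1,C_1]$. Call its points inner if they lie over $X$, and outer otherwise.
\item[(2)] Apply the time-$t$ flow of $-\chi$. It preserves $\tau$, fixes the outer points, and adds $t$ to the $z$-coordinate of the inner points.
\item[(3)] Apply the isotopy generated by $E_s(\,\cdot\,,z-t)$, regarded as a function on $J^1B$ independent of $(\vartheta,\tau)$. By (\ref{contact}) it covers the corresponding isotopy of $J^1(N\times\T^l)$ and multiplies $\tau$ by a positive function. It fixes the outer points, which lie outside its support, and it moves the inner points off $Y'\times\R$.
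\end{itemize}
The resulting Legendrian misses $Y'\times\R$. All three Hamiltonians vanish where the $T^*N$-momentum is large, so only a compact part of $\Lambda$ meets their supports. Cutting off away from the trajectories of that part, we obtain a compactly supported contact Hamiltonian $H_s$, $0\leq s\leq1$, that moves $\Lambda$ off $Y'\times\R$.

Regard $(r,z)$ as position and momentum on $\R^2$. On $T^*B\times\{r>0\}$, the Hamiltonian isotopy of $rH_s(q,p/r,z)$ covers (\ref{contact}) under the map $(q,p,r,z)\mapsto(q,p/r,z)$, and it satisfies $\dot r=r\,\partial_zH_s$. As $Y$ is invariant under fiberwise scaling, the preimage of $\Lambda$ is $Y\times\{r>0,\ z=0\}$. The isotopy therefore moves this set off $Y'\times\{r=1\}$.

Trajectories ending on $\{r=1\}$ remain in $\{|\log r|\leq\max|\partial_zH|\}$. Multiply the Hamiltonian by a function of $r$ that is compactly supported in $(0,\infty)$ and equals $1$ near this range. The result is compactly supported in $T^*B\times\R^2$, and it moves $Y\times\{z=0\}$ off $Y'\times\{r=1\}$. By Lemma \ref{planes}, $X$ is stably displaceable from $F$.
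\end{proof}

\section{Estimating the Hofer norm from above}\label{upper}

\begin{lemma}\label{sikorav}
Let $A\subset T^*B$ be compact and let $M>0$. Suppose that for every $m$ there is $\Xi\in Ham(T^*B)$ with $\|\Xi\|\leq M$ such that $A,\Xi(A),\ldots,\Xi^m(A)$ are pairwise disjoint. Then $\|\phi_H^1\|\leq2M$ for every $H$ supported in $[0,1]\times A$.
\end{lemma}

\begin{proof}
Put $u_i=\phi_H^{1-i/m}$ and $w=\prod_{i=0}^{m-1}\Xi^iu_i\Xi^{-i}$. Maps with disjoint supports commute, so
\[ w\,\Xi\,w^{-1}\Xi^{-1}=\phi_H^1\cdot\prod_{i=1}^m\Xi^i(u_iu_{i-1}^{-1})\Xi^{-i}. \]
The left side has norm at most $2M$. The last product is generated by a sum of disjointly supported Hamiltonians, each of absolute value at most $\max|H|/m$. Thus $\|\phi_H^1\|\leq2M+2\max|H|/m$ for all $m$.
\end{proof}

The lemma applies to any compact set $A\subset T^*N$ that misses a fiber. Indeed, choose $h$ with $|dh|>2\max_A|p|$ on the projection of $A$ to $N$. Translation by $dh$, cut off sufficiently far out, then serves as $\Xi$, with $M=2\max|h|$.

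\begin{proof}[Proof of Theorem \ref{fiber}]
Bi-invariance gives $d(\phi^j,\psi^j)\leq j\,d(\phi,\psi)$, so $\|\cdot\|_{as}$ is $1$-Lipschitz. We first show that $\|\sigma\|_{as}=0$ whenever $\sigma\in Ham(T^*N)$ satisfies $\sigma(F)=F$.

Fix $0<\ep<1$. The path $\{\sigma^{[\lambda]}\}_{\ep\leq\lambda\leq1}$ in $Ham(T^*N)$ preserves $F$. Its compactly supported Hamiltonian is therefore constant on the connected noncompact Lagrangian $F$ at each time, and so vanishes there. Hence $\sigma=\phi_J^1\sigma^{[\ep]}$, where $J_t|_F=0$ and $\|\sigma^{[\ep]}\|=\ep\|\sigma\|$.

Cutting $J$ off near $F$ gives a Hamiltonian $J'$ with $|J-J'|\leq\ep$ that is supported in a compact set disjoint from $F$. By Lemma \ref{sikorav} the powers of $\phi^1_{J'}$ are bounded. Thus $\|\sigma\|_{as}\leq d(\sigma,\phi^1_{J'})\leq\ep(\|\sigma\|+2)$, and so $\|\sigma\|_{as}=0$.

Now if $\psi(F)=\phi(F)$, then $\sigma=\psi^{-1}\phi$ preserves $F$, and $\|\phi\|_{as}\leq d(\phi,\sigma)=\|\psi\|$. This proves $\|\phi\|_{as}\leq\delta(F,\phi(F))$. The inequality $\delta(F,\phi(F))\leq\|\phi\|$ holds by definition. Apply both inequalities to $\phi^j$ and divide by $j$ to obtain the limit formula.
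\end{proof}

This completes the proof of Theorem \ref{main}. The converse rests on the following bound.

\begin{prop}\label{bounded}
A stably displaceable compact set $K\subset T^*N$ has an open neighborhood $U$ such that $Ham_{U\times T^*\T^k}$ is bounded for all sufficiently large $k$.
\end{prop}

\begin{proof}
Choose a relatively compact $U\supset K$ with $\bar U$ stably displaceable, and let $k$ be such that $\bar U\times\T^{k-1}$ is displaceable. For small $\ep>0$, so is $\bar U\times\{|\tau_1|,\ldots,|\tau_{k-1}|\leq\ep\}$. Apply Lemma \ref{escape} to this set, and put $A=\bar U\times\{|\tau_1|,\ldots,|\tau_k|\leq\ep\}$ and $b=4e+\ep$. Then
\[ \Theta_c(A)\subset\{|\tau_k+c|\leq b\}. \]

Given $m$, for each $s\in[0,3b]$ the sets $\Theta_{3bi+s}(A)$, $0\leq i\leq m$, lie in disjoint slabs. Multiply the Hamiltonians of the isotopies $s\mapsto\Theta_{3bi+s}$ by disjointly and compactly supported cutoffs equal to $1$ near these sets, and add the results. We obtain an isotopy of Hofer length at most $30b$. Its endpoint $\Xi$ satisfies $\Xi^i(A)=\Theta_{3bi}(A)$ for $0\leq i\leq m$, and these sets are pairwise disjoint.

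Lift this isotopy through the finite symplectic covering $(w,\vartheta,\tau)\mapsto(w,j\vartheta,\tau/j)$ of $T^*N\times T^*\T^k$. The length is unchanged. So Lemma \ref{sikorav} applies, with $M=30b$, to the preimage $\bar U\times\{|\tau_1|,\ldots,|\tau_k|\leq j\ep\}$ of $A$. As $j$ is arbitrary, every element of $Ham_{U\times T^*\T^k}$ has norm at most $60b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Theorem \ref{main}, applied to $K\times\T^k\subset T^*(N\times\T^k)$, shows that (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{bounded}.
\end{proof}

\begin{remark}\label{circle}
For $N=S^1$, Proposition \ref{bounded} holds with $k=0$. Choose $\bar U$ stably displaceable with smooth boundary. A noncontractible embedded circle in $T^*S^1$ is carried to the zero section by a symplectomorphism, so the boundary circles of $\bar U$ are contractible. Thus $\bar U$ lies in a finite union of disjoint closed disks. A Hamiltonian diffeomorphism moves these disks off a fiber, and Lemma \ref{sikorav} applies.
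\end{remark}

\begin{proof}[Proof of Theorem \ref{growth}]
The map $\mu$ has compact image and is proper over $\R^r\setminus\{0\}$. Hence any neighborhood of a fiber over $c\neq0$ contains all nearby fibers. It follows that $\Sigma$ is compact.

For $c\in\Sigma\setminus\{0\}$, the Hamiltonian of $\phi_k$ equals $f(c)$ on the stably nondisplaceable set $\mu^{-1}(c)\times\T^k$. By Proposition \ref{lower}, any $G$ generating $\phi_k^j$ satisfies
\[ \int_0^1\min G_t\,dt\leq jf(c)\leq\int_0^1\max G_t\,dt. \]
This also holds for $c=0$, because $G$ has compact support. Thus $\|\phi_k\|_{as}\geq\osc(f|_\Sigma)$.

Given $\ep>0$, let $f_0$ be the product of $f$ with a cutoff function that equals $1$ near $\Sigma$ and is supported close to $\Sigma$. Since $0\in f(\Sigma)$, we can arrange that $\osc f_0\leq\osc(f|_\Sigma)+\ep$. Using a partition of unity, write $f=f_0+f_1+\cdots+f_n$ on the image of $\mu$, so that for $i\geq1$ the function $f_i\circ\mu$ is supported in a stably displaceable compact set. The functions $\beta_k\cdot(f_i\circ\mu)$ Poisson commute. For $i\geq1$ and large $k$ their flows are bounded, by Proposition \ref{bounded}. Therefore $\|\phi_k\|_{as}\leq\osc f_0\leq\osc(f|_\Sigma)+\ep$ for all large $k$, which proves the limit formula.

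Finally, suppose that $\Sigma$ is a disjoint union of nonempty compact sets $\Sigma_0\ni0$ and $\Sigma_1$. Choose a smooth $u\co\R^r\to[0,1]$ equal to $i$ on $\Sigma_i$. The compact set $\{u\circ\mu\geq\frac12\}$ is stably nondisplaceable, so by Theorem \ref{bdry} the same is true of $\{u\circ\mu=\frac12\}$. For $f=u(1-u)$, Proposition \ref{lower} then gives $\|\phi_k\|_{as}\geq\frac14$ for all $k$. As $f$ vanishes on $\Sigma$, this contradicts the limit formula. So $\Sigma$ is connected.
\end{proof}

\begin{thebibliography}{MVZ}

\bibitem[AF]{AF} P. Albers and U. Frauenfelder, \emph{A nondisplaceable Lagrangian torus in $T^*S^2$}, Comm. Pure Appl. Math. \textbf{61} (2008).

\bibitem[BHS]{BHS} H. Bass, A. Heller, and R. Swan, \emph{The Whitehead group of a polynomial extension}, Publ. Math. IH\'ES \textbf{22} (1964).

\bibitem[BIP]{BIP} D. Burago, S. Ivanov, and L. Polterovich, \emph{Conjugation-invariant norms on groups of geometric origin}, Adv. Stud. Pure Math. \textbf{52} (2008).

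\bibitem[EP]{EP} M. Entov and L. Polterovich, \emph{Rigid subsets of symplectic manifolds}, Compos. Math. \textbf{145} (2009).

\bibitem[FZ24]{FZ24} Q. Feng and J. Zhang, \emph{Spectrally-large scale geometry in cotangent bundles}, arXiv:2401.17590.

\bibitem[FZ25]{FZ25} Q. Feng and J. Zhang, \emph{Spectrally-large scale geometry via set-heaviness}, arXiv:2503.14961.

\bibitem[Go]{Go} W. Gong, \emph{The unbounded Lagrangian spectral norm and wrapped Floer cohomology}, J. Geom. Phys. (2024).

\bibitem[Gr]{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985).

\bibitem[HZ]{HZ} H. Hofer and E. Zehnder, \emph{Symplectic invariants and Hamiltonian dynamics}, Birkh\"auser, 1994.

\bibitem[JK]{JK} H. Jo and J. Kang, \emph{Biran decomposition and relative symplectic cohomology}, arXiv:2610.01334.

\bibitem[Kh]{Kh} M. Khanevsky, \emph{Hofer's metric on the space of diameters}, J. Topol. Anal. \textbf{1} (2009).

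\bibitem[LM]{LM} F. Lalonde and D. McDuff, \emph{Hofer's $L^\infty$-geometry: energy and stability of Hamiltonian flows, part I}, Invent. Math. \textbf{122} (1995).

\bibitem[Ma]{Ma} P.-A. Mailhot, \emph{The spectral diameter of a Liouville domain and its applications}, arXiv:2205.04618.

\bibitem[Mi]{Mi} J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. \textbf{72} (1966).

\bibitem[MVZ]{MVZ} A. Monzner, N. Vichery, and F. Zapolsky, \emph{Partial quasimorphisms and quasistates on cotangent bundles, and symplectic homogenization}, J. Mod. Dyn. \textbf{6} (2012).

\bibitem[Po]{Po} L. Polterovich, \emph{The geometry of the group of symplectic diffeomorphisms}, Birkh\"auser, 2001.

\bibitem[PS]{PS} L. Polterovich and K. F. Siburg, \emph{On the asymptotic geometry of area-preserving maps}, Math. Res. Lett. \textbf{7} (2000).

\bibitem[Py]{Py} P. Py, \emph{Quelques plats pour la m\'etrique de Hofer}, J. Reine Angew. Math. \textbf{620} (2008).

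\bibitem[Ri]{Ri} A. Ritter, \emph{Topological quantum field theory structure on symplectic cohomology}, J. Topol. \textbf{6} (2013).

\bibitem[Si]{Si} J.-C. Sikorav, \emph{Probl\`emes d'intersections et de points fixes en g\'eom\'etrie hamiltonienne}, Comment. Math. Helv. \textbf{62} (1987).

\bibitem[Ta]{Ta} D. Tamarkin, \emph{Microlocal condition for non-displaceability}, arXiv:0809.1584.

\bibitem[Th]{Th} D. Th\'eret, \emph{A complete proof of Viterbo's uniqueness theorem on generating functions}, Topology Appl. \textbf{96} (1999).

\bibitem[U]{U} M. Usher, \emph{Hofer geometry and cotangent fibers}, J. Symplectic Geom. \textbf{12} (2014); arXiv:1301.4484.

\bibitem[Vi]{Vi} C. Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. \textbf{292} (1992).

\end{thebibliography}

\end{document}
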